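\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbf{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Finiteness of integral cohomology over stable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

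\begin{abstract}
Over a stable non-archimedean field with divisible value group, the finiteness theorem of Grauert and Remmert controls the sheaf $\cO^+$ in cohomological degree zero. We show that it does not extend to higher degrees: every imperfect field is the residue field of such a field over which $H^1(X,\cO^+)$ is not finitely generated for some smooth plane curve $X$. We also prove that finiteness holds for all curves if the ground field is spherically complete or its residue field is perfect.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field, complete for a nontrivial non-archimedean absolute value, with valuation ring $K^\circ$, maximal ideal $\fm$ and residue field $\kappa$. Let $X$ be a smooth projective $K$-variety. A \emph{model} of $X$ is a flat projective $K^\circ$-scheme $\cX$ with generic fibre $X$, and we put
\[
H^i(X,\cO^+):=\varinjlim_{\cX}H^i(\cX,\cO_{\cX}).
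\]
This is the cohomology of the sheaf $\cO^+$ on the adic space of $X$. Such colimits also compute the tame cohomology of Merici--R\"ulling--Saito \cite[Theorem 1]{MRS}, who propose it as a source of functorial integral structures on $H^i(X,\cO_X)$. One would like these modules to be finitely generated.

If the valuation is not discrete, finite generation already fails for $X=\Spec(L)$ when $L/K$ has defect or enlarges the value group. The natural hypotheses are therefore that $|K^\times|$ is divisible and that $K$ is \emph{stable}, \emph{i.e.} $[L:K]=e(L/K)f(L/K)$ for every finite extension $L/K$. Under these hypotheses the theorem of Grauert--Remmert (see \cite{GR} and \cite[\S6.4]{BGR}) says that the direct image of $\cO^+$ on any model is coherent.

The question is whether the same hypotheses give finiteness in higher degrees. For curves, finiteness follows from semistable reduction \cite{BL} when $K$ is algebraically closed, and its analogue for discretely valued $K$ follows from Lipman's work \cite{Lipman}. As far as we know, the case of a general stable field has not been decided, even for curves. We give a negative answer.

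\begin{thm}[see Section \ref{sec:proofs}]\label{thm:counter}
Let $\kappa$ be an imperfect field of characteristic $p$, and let $q\geq 3$ be a power of $p$. There exist a stable field $K$ of characteristic $p$, with residue field $\kappa$ and value group isomorphic to $\Q$, and a smooth curve $X\subset\P^2_K$ of degree $q$, such that $H^1(X,\cO^+)$ is torsion free of rank $(q-1)(q-2)/2$ and
\[
H^1(X,\cO^+)=\fm\cdot H^1(X,\cO^+).
\]
In particular this module is not finitely generated. For $q=3$ it is isomorphic to $\fm$.
\end{thm}

Neither the hypothesis on $\kappa$ nor the conclusion on $K$ can be improved in the obvious way.

\begin{thm}[see Section \ref{sec:proofs}]\label{thm:finite}
Let $K$ be stable with divisible value group, of any characteristic. Assume that $K$ is spherically complete or that $\kappa$ is perfect. Then every smooth projective geometrically connected curve $X$ over $K$ has a model $\cX$ with reduced special fibre such that $H^1(X,\cO^+)=H^1(\cX,\cO_\cX)$. In particular $H^1(X,\cO^+)$ is finitely presented.
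\end{thm}

Thus a field $\kappa$ is perfect if and only if finiteness holds for all curves over all stable fields with residue field $\kappa$ and divisible value group. The perfect case of Theorem \ref{thm:finite} is an easy consequence of semistable reduction. The spherically complete case is proved without any base change.

The counterexample also has a consequence for differential forms. Let $\xi$ be a generic point of the special fibre of a model $\cX$ whose special fibre is reduced. The stalk at $\xi$ of the dualizing sheaf of $\cX/K^\circ$ is the unit ball of a norm $\|\cdot\|_\xi$ on rational differentials. The function $\xi\mapsto-\log\|\omega\|_\xi$ is the analogue of the weight function of Musta\c t\u a--Nicaise \cite{MN}, whose points of minimum define the Kontsevich--Soibelman skeleton.

\begin{cor}\label{cor:weight}
Let $X$ be the curve of Theorem \ref{thm:counter}. For every nonzero $\omega\in H^0(X,\Omega^1_X)$, the function $\xi\mapsto\|\omega\|_\xi$ does not attain its supremum.
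\end{cor}

Our curve is a smooth deformation of a curve $x^q-x+uy^q=c$, which is a form of the affine line in the sense of Russell \cite{Russell}. The idea of testing a defectless field against such additive equations is due to Kuhlmann \cite{Kuh01}, who used it in the model theory of $\F_p((t))$; see also \cite{AK}. We need the stronger property that a nest of approximate solutions has no limit in any algebraic extension, and we turn it into an infinite chain of non-rational singularities. The positive result should be compared with the genus inequalities for valued function fields of Green--Matignon--Pop \cite{GMP}.

\subsection*{Future perspectives}
Our results fall short of a full finiteness theorem. We do not decide whether $H^i(X,\cO^+)$ is finitely generated in arbitrary dimension when $K$ is algebraically closed, or spherically complete with divisible value group. The recently announced results on resolution of singularities (see \cite{JS}) concern varieties over a field and do not apply directly to models over these valuation rings. Also, our counterexample is of equal characteristic, because the stability criterion used in Proposition \ref{prop:field} requires it.

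\section{Models of curves}

In this section $K$ is stable with divisible value group, and $X$ is a smooth projective geometrically connected curve of genus $g$ over $K$. We call a model $\cX$ \emph{normal} if its special fibre $\cX_\kappa$ is reduced. We use the following standard facts.
\begin{enumerate}
\item A normal model is integrally closed in $K(X)$. Its local rings at the generic points of $\cX_\kappa$ are valuation rings of $K(X)$, with value group $|K^\times|$ and residue field transcendental over $\kappa$.
\item Let $X\to X'$ be a finite morphism of smooth curves and $\cX'$ a model of $X'$. The normalization of $\cX'$ in $K(X)$ is a normal model of $X$, finite over $\cX'$. This is the Grauert--Remmert theorem \cite[\S6.4]{BGR} combined with formal GAGA \cite{FK}. In particular, normal models are cofinal.
\item\label{it:duality} The module $H^1(\cX,\cO)$ is finitely presented, and $\cX_\kappa$ is connected with $\chi(\cO_{\cX_\kappa})=1-g$. If $\cX$ is normal, duality identifies $\Hom(H^1(\cX,\cO),K^\circ)$ with the lattice $H^0(\cX,\omega_{\cX/K^\circ})\subset H^0(X,\Omega^1_X)$.
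\item A morphism $\pi\colon\cY\to\cX$ of normal models satisfies $\pi_*\cO_\cY=\cO_\cX$ and has connected fibres, by Stein factorization. It is an isomorphism outside finitely many closed points $z$ of $\cX_\kappa$. The Leray spectral sequence gives an exact sequence
\begin{equation}\label{eq:leray}
0\to H^1(\cX,\cO)\to H^1(\cY,\cO)\to\bigoplus_z(R^1\pi_*\cO_\cY)_z\to0 .
\end{equation}
\item\label{it:stability} A finitely generated valued extension of a defectless field, for which Abhyankar's inequality is an equality, is defectless. This is the generalized stability theorem \cite{Kuh10b}, and it holds in any rank.
\end{enumerate}
Let $d$ be the degree of some closed point of $X$, and put $b:=2d+g-1$.

\begin{lemma}\label{lem:local}
Let $\pi\colon\cY\to\cX$ be a morphism of normal models and $z\in\cX_\kappa$ a closed point. Put $A=\cO_{\cX_\kappa,z}$ and $A'=(\pi_*\cO_{\cY_\kappa})_z$. Then $A'$ is a local ring lying between $A$ and its normalization, and $\dim_\kappa A'/A\le b$. Moreover, $A'=A$ if and only if $(R^1\pi_*\cO_\cY)_z=0$.
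\end{lemma}

\begin{proof}
Let $N=(R^1\pi_*\cO_\cY)_z$. By flatness, $R\pi_*\cO_\cY\otimes^L_{K^\circ}\kappa=R\pi_*\cO_{\cY_\kappa}$. This gives an exact sequence
\[
0\to A\to A'\to\Tor_1^{K^\circ}(N,\kappa)\to0 .
\]
By \eqref{eq:leray}, $N$ is a finitely presented torsion $K^\circ$-module, so it is a direct sum of modules $K^\circ/a$ with $0\ne a\in\fm$. Each summand contributes a copy of $\kappa$ to $\Tor_1$. This proves the last assertion.

The ring $A'$ is reduced and finite over $A$, and it is local because $\pi^{-1}(z)$ is connected. A reduced local ring of dimension one has no nonzero element supported at the closed point. Since $A\to A'$ is an isomorphism away from $z$, the ring $A'$ embeds in the normalization of $A$.

Finally, $H^0(\cY_\kappa,\cO)$ is a field. It embeds in the residue field of the specialization of a point of degree $d$, so its degree over $\kappa$ is at most $d$. The same holds for $\cX_\kappa$, whence $\dim_\kappa H^1(\cX_\kappa,\cO)\le d+g-1$. The bound now follows from the exact sequence
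\[
H^0(\cY_\kappa,\cO)\to H^0(\cX_\kappa,\pi_*\cO_{\cY_\kappa}/\cO_{\cX_\kappa})\to H^1(\cX_\kappa,\cO).\qedhere
\]
\end{proof}

We call a closed point $z$ of a normal model $\cX$ \emph{acyclic} if $(R^1\pi_*\cO_\cY)_z=0$ for every morphism $\pi\colon\cY\to\cX$ of normal models.

\begin{cor}\label{cor:acyclic}
A closed point $z$ of a normal model $\cX$ is acyclic in each of the following cases.
\begin{itemize}
\item[(a)] The henselization $\cO^h_{\cX_\kappa,z}$ is the only local ring between itself and its normalization. This holds if $\cX_\kappa$ is regular at $z$, or if $\kappa$ is algebraically closed and $z$ is a node.
\item[(b)] We have $[\kappa(z):\kappa]>b$.
\item[(c)] The point $z$ maps to an acyclic point under a morphism of normal models.
\end{itemize}
\end{cor}

\begin{proof}
Case (a) follows from Lemma \ref{lem:local}, since $A'\otimes_AA^h$ is still local. Case (b) follows too, since $\dim_\kappa A'/A$ is a multiple of $[\kappa(z):\kappa]$. For (c), consider morphisms of normal models $\pi\colon\cY\to\cX$ and $\rho\colon\cX\to\cX'$. As $R^2\rho_*\cO_\cX=0$, the map $R^1(\rho\pi)_*\cO_\cY\to\rho_*R^1\pi_*\cO_\cY$ is surjective.
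\end{proof}

\begin{prop}\label{prop:abhyankar}
Let $W$ be a valuation ring of $K(X)$ which dominates $K^\circ$ and whose value group is strictly larger than $|K^\times|$. Then the centre of $W$ on some normal model is acyclic.
\end{prop}

\begin{proof}
Since $|K^\times|$ is divisible, Abhyankar's inequality is an equality for $W$. So the value group of $W$ is $|K^\times|\times|w|^\Z$ for some $w\in K(X)$, and its residue field $\kappa'$ has finite degree $f$ over $\kappa$. On $K[w]$ we have $|\sum a_iw^i|=\max|a_iw^i|$. Hence $W_0=W\cap K(w)$ has the same value group as $W$ and has residue field $\kappa$. By fact \eqref{it:stability}, the extension of henselizations $W^h/W_0^h$ has degree $f$.

For a nonempty finite set $\Sigma\subset K^\times$, let $\cP$ be the closure of $\P^1_K$ in $\prod_{a\in\Sigma}\P^1_{K^\circ}$ under the map $(w/a)_{a\in\Sigma}$. Its special fibre is a chain of projective lines. The centre $z_0$ of $W_0$ on $\cP$ is a $\kappa$-point, and as $\Sigma$ grows the rings $\cO_{\cP,z_0}$ exhaust $W_0$.

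Let $\cX$ be the normalization of $\cP$ in $K(X)$, and let $z$ be the centre of $W$ on $\cX$. The semilocal rings of $\cX$ over $z_0$ exhaust the integral closure of $W_0$ in $K(X)$. So for large $\Sigma$ we have $\kappa(z)=\kappa'$, and $W$ is the only extension of $W_0$ centred at $z$. The second condition implies that the finite extension of normal domains $\cO^h_{\cP,z_0}\subset\cO^h_{\cX,z}$ has degree $f$.

Let $A_0\subset A$ be the reduction of this extension modulo $\fm$. The normalization of $A_0$ is a product of one or two discrete valuation rings $D_j$ with residue field $\kappa$. Write the normalization of $A$ accordingly as $\tilde A=\prod\tilde A_j$. By the fundamental inequality, $\tilde A_j$ has rank at most $f$ over $D_j$. On the other hand, the residue field at each maximal ideal of $\tilde A_j$ contains $\kappa'$. Therefore $\tilde A_j$ is a discrete valuation ring with residue field $\kappa'$, and a uniformizer of $D_j$ is a uniformizer of $\tilde A_j$. By Nakayama's lemma, $A\to\tilde A_j$ is surjective.

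Choose $w_j\in A_0$ which is a uniformizer in $D_j$ and is zero in the other factor, if there is one. The Jacobson radical of $\tilde A$ is $\bigoplus_jw_j\tilde A_j=\sum_jw_jA$, so it lies in $A$. A local ring between $A$ and $\tilde A$ has residue field $\kappa'$ and has its maximal ideal inside this radical. It is therefore equal to $A$, and Corollary \ref{cor:acyclic}(a) applies.
\end{proof}

\section{Additive equations over stable fields}

Fix an imperfect field $\kappa$ of characteristic $p$, an element $u\in\kappa\setminus\kappa^p$, and a power $q\ge3$ of $p$. Put $\kappa_0=\F_p(u)$, and consider the fields of Hahn series
\[
H_0=\kappa_0((t^\Q))\ \subset\ H=\bar\kappa((t^\Q)),
\]
with $0<|t|<1$. Both are spherically complete, and $H$ is algebraically closed. We write $\kappa[t^\Q]$ for the ring of finite sums with coefficients in $\kappa$, and we give tuples the maximum norm. The goal of this section is the following.

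\begin{prop}\label{prop:field}
There exist a complete stable subfield $K\subset H$ containing $\kappa[t^\Q]$, with residue field $\kappa$, and elements $\hat x,\hat y\in H$, such that:
\begin{itemize}
\item[(a)] the element $c=\hat x^q-\hat x+u\hat y^q$ lies in $K$;
\item[(b)] for every $r>1$ there is a point of $K^2$ at distance less than $r$ from $(\hat x,\hat y)$;
\item[(c)] every $\eta\in H$ which is algebraic over $K$ satisfies $|\eta-\hat y|>1$.
\end{itemize}
\end{prop}

Let $Q\ge p$ be a power of $p$. Every $a\in H_0$ can be written uniquely as
\[
a=\sum_{i=0}^{Q-1}a_{Q,i}^{\,Q}\,u^i,\qquad a_{Q,i}\in H_0 .
\]
The map $\theta_Q\colon a\mapsto(a_{Q,i})_i$ is additive and satisfies $|\theta_Q(a)|^Q=|a|$. It identifies $\kappa_0[t^\Q]$ with the set of $Q$-tuples of elements of $\kappa_0[t^\Q]$. We apply $\theta_Q$ to pairs componentwise.

\begin{lemma}\label{lem:generic}
There is a pair $(\hat x,\hat y)\in H_0^2$ with the following two properties.
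\begin{itemize}
\item[(i)] For every $r>1$, it is at distance less than $r$ from a pair of elements of $\kappa_0[t^\Q]$.
\item[(ii)] For every $Q$, no nonzero polynomial in $2Q$ variables over $\kappa[t^\Q]$ has a zero $P$ with coordinates in $H$ such that $|P-\theta_Q(\hat x,\hat y)|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Enumerate as $(Q_n,f_n)_{n\ge0}$ the countably many pairs $(Q,f)$ in which $f$ is a nonzero polynomial in $2Q$ variables over $\kappa_0[t^\Q]$. We construct nested closed balls with centres $v_n\in\kappa_0[t^\Q]^2$ and radii $r_n\in|t|^\Q$ decreasing to $1$. Start with $v_0=0$ and any $r_0>1$.

Given $v_n$ and $r_n$, write $Q=Q_n$ and consider the closed polydisc of radius $r_n^{1/Q}$ around $\theta_Q(v_n)$. Since $\kappa_0$ is infinite, it contains a point $P_n$ with coordinates in $\kappa_0[t^\Q]$ at which $|f_n|$ equals its supremum norm on the polydisc. Then
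\[
|f_n(P)-f_n(P_n)|<|f_n(P_n)|\qquad\text{whenever }|P-P_n|<r_n^{1/Q}.
\]
Put $v_{n+1}=\theta_Q^{-1}(P_n)$, and choose $r_{n+1}$ with $1<r_{n+1}<\min(r_n,1+\frac1{n+1})$.

As $H_0$ is spherically complete, these balls have a common point $(\hat x,\hat y)$, and it satisfies (i). Fix $Q$ and put $\hat P=\theta_Q(\hat x,\hat y)$. By construction, every nonzero $f$ over $\kappa_0[t^\Q]$ satisfies
\begin{equation}\label{eq:dominant}
|f(P)-f(\hat P)|<|f(\hat P)|\qquad\text{whenever }|P-\hat P|\le1 .
\end{equation}
A nonzero polynomial over $\kappa[t^\Q]$ has the form $f=\sum\lambda_jh_j$, where the $h_j$ are nonzero polynomials over $\kappa_0[t^\Q]$ and the $\lambda_j\in\kappa$ are linearly independent over $\kappa_0$. Since $h_j(\hat P)\in H_0$, we have $|f(\hat P)|=\max_j|h_j(\hat P)|$. So \eqref{eq:dominant} holds for $f$ as well, and this gives (ii).
\end{proof}

Fix such a pair, and define $c$ as in Proposition \ref{prop:field}(a). Let $F_0\subset\kappa((t^\Q))$ be the field generated by $\kappa[t^\Q]$ and all the $c_{Q,i}$. Its residue field is $\kappa$. The identities
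\[
c=\sum_{i<Q}c_{Q,i}^{\,Q}\,u^i,\qquad c_{Q,i}=\sum_{j<p}c_{pQ,\,i+Qj}^{\,p}\,u^j
\]
show that $c\in F_0$, that $F_0$ is the increasing union of the fields $\kappa(t^\Q)(\theta_Q(c))$, and that
\begin{equation}\label{eq:relperfect}
F_0=F_0^p\cdot\kappa .
\end{equation}

\begin{lemma}\label{lem:nolimit}
Every $\eta\in H$ which is algebraic over $F_0$ satisfies $|\eta-\hat y|>1$.
\end{lemma}

\begin{proof}
Choose $Q$ and a nonzero polynomial $h$ in $Q+1$ variables over $\kappa[t^\Q]$ such that $h(\theta_Q(c),\eta)=0$. Identify $Q$-tuples of elements of $H$ with elements of the local artinian ring $R=H[U]/(U^Q-u)$, using the basis $1,U,\dots,U^{Q-1}$. Then $\theta_Q\colon H_0\to R$ is a ring homomorphism, with $\theta_Q(u)=U$ and $\theta_Q(a)^Q=a$. Consider the map
\[
\Phi\colon R\times R\to R\times H,\qquad \Phi(A,B)=(A^q-A+UB^q,\ B^Q).
\]
It is additive, and in coordinates it is given by polynomials over $\F_p[u]$. It is surjective, because $H$ is algebraically closed and $A\mapsto A^q-A$ is \'etale. Hence $h\circ\Phi$ is a nonzero polynomial over $\kappa[t^\Q]$. Also $\Phi(\theta_Q(\hat x,\hat y))=(\theta_Q(c),\hat y)$.

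Suppose that $|\eta-\hat y|\le1$. Put $\beta=(\eta-\hat y)^{1/Q}\in H^\circ$. The ring $H^\circ[U]/(U^Q-u)$ is a nilpotent thickening of $H^\circ$, so it contains an element $\alpha$ with $\alpha^q-\alpha=-U\beta^q$. The point $P=\theta_Q(\hat x,\hat y)+(\alpha,\beta)$ then satisfies $\Phi(P)=(\theta_Q(c),\eta)$. So $P$ is a zero of $h\circ\Phi$, which contradicts Lemma \ref{lem:generic}(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:field}]
Let $F\subset H$ be maximal among the immediate algebraic extensions of $F_0$. Since $H$ is algebraically closed, $F$ has no proper immediate algebraic extension at all.

Let $\cB$ be a $p$-basis of $\kappa$. For distinct $b_1,\dots,b_m\in\cB$, the field $F(b_1^{1/Q},\dots,b_m^{1/Q})$ has residue degree at least $Q^m$ over $F$. It therefore has degree $Q^m$ and no defect. In particular $\cB$ is $p$-independent in $F$. By \eqref{eq:relperfect} it is a $p$-basis of $F_0$, so $F/F_0$ is separable and $\cB$ is a $p$-basis of $F$. Every finite purely inseparable extension of $F$ thus lies in one of the above fields, and has no defect.

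Kuhlmann \cite{Kuh10a} proved that a valued field of positive characteristic is henselian and defectless if it has no proper immediate algebraic extension and all its finite purely inseparable extensions are defectless. So $F$ is stable, and therefore so is its completion $K\subset H$ (see \cite[\S3.6.2]{BGR}).

Properties (a) and (b) hold by construction. An element algebraic over $K$ is a limit of elements algebraic over $F_0$, so (c) follows from Lemma \ref{lem:nolimit}.
\end{proof}

\begin{example}
For $\kappa=\F_p((u))$ there is an explicit choice. Take $b_1,b_2,\ldots\in\F_p[[u]]$ algebraically independent over $\F_p$, and put
\[
a_n=\sum_{j\ge1}u^{q^{j-1}}b_{n+j}^{q^j},\qquad
\hat x=\sum_{n\ge1}a_nt^{-1/q^n},\qquad \hat y=\sum_{n\ge1}b_nt^{-1/q^n}.
\]
Then $a_n=a_{n+1}^q+ub_{n+1}^q$, so $c=a_0/t$. We may take $F_0=\kappa(t^\Q)$. Indeed, the coefficients of a series algebraic over $F_0$ generate a field of finite transcendence degree, so the conclusion of Lemma \ref{lem:nolimit} holds. In this case the curve \eqref{eq:curve} below can be defined over the two-dimensional local field $\F_p((u))((t))$.
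\end{example}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Let $K$, $\hat x$, $\hat y$ and $c$ be as in Proposition \ref{prop:field}. Choose a strictly decreasing sequence $r_n\in|K^\times|$ with limit $1$ and with $r_0>|\hat y|$. Choose $x_n,y_n,\tau_n\in K$ such that
\[
|\hat x-x_n|<r_n,\qquad|\hat y-y_n|<r_n,\qquad|\tau_n|=r_n^{-1}.
\]
Fix $\epsilon\in K^\times$ with $|\epsilon|\,r_0^{q-1}\le1$. Let $X\subset\P^2_K$ be the projective closure of
\begin{equation}\label{eq:curve}
x^q-x+uy^q+\epsilon y^{q-1}=c .
\end{equation}
The affine part is smooth, since the derivative in $x$ is $-1$. At infinity we have $y\neq0$, and since $q\ge3$ the derivative in the homogenizing variable is $\epsilon y^{q-1}\ne0$. So $X$ is smooth, of genus $g=(q-1)(q-2)/2$.

\smallskip
\emph{The models $\cX_n$.} In the coordinates $S_n=\tau_n(x-x_n)$ and $T_n=\tau_n(y-y_n)$, equation \eqref{eq:curve} multiplied by $\tau_n^q$ reads
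\begin{equation}\label{eq:model}
S_n^q+uT_n^q-\tau_n^{q-1}S_n+\epsilon\tau_n(T_n+\tau_ny_n)^{q-1}=\tau_n^qc_n,
\end{equation}
where $c_n=(\hat x-x_n)^q-(\hat x-x_n)+u(\hat y-y_n)^q\in K$. We have $|c_n|<r_n^q$ and $|y_n|<r_0$. So \eqref{eq:model} defines a model $\cX_n\subset\P^2_{K^\circ}$ with special fibre $S_n^q+uT_n^q=0$.

Since $u\notin\kappa^p$, this fibre is integral, and $\cX_n$ is normal. Let $z_n$ be the point $S_n=T_n=0$ of the special fibre. Its complement in the special fibre is an affine line over $\kappa(u^{1/q})$, hence regular. By Corollary \ref{cor:acyclic}(a), every closed point of $\cX_n$ other than $z_n$ is acyclic. The module $L_n=H^1(\cX_n,\cO)$ is free of rank $g$, and we regard it as a lattice in $H^1(X,\cO_X)$.

\smallskip
\emph{The $L_n$ exhaust the cohomology.} Let $\cX$ be any normal model, and let $\xi$ be a generic point of $\cX_\kappa$. We claim that the valuation $|\cdot|_\xi$ is centred at $z_n$ for only finitely many $n$.

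The restriction of $|\cdot|_\xi$ to $K(y)$ has transcendental residue field. So any extension of it to $\bar K(y)$ is the supremum norm of a closed disc with some centre $\eta\in\bar K\subset H$. If $|\cdot|_\xi$ is centred at $z_n$, then
\[
|\eta-y_n|\le|y-y_n|_\xi<r_n,
\]
and hence $|\eta-\hat y|<r_n$. If this held for infinitely many $n$, we would get $|\eta-\hat y|\le1$, contradicting Proposition \ref{prop:field}(c). This proves the claim.

Take $n$ so large that no generic point of $\cX_\kappa$ is centred at $z_n$. Let $\cY$ be the normalization of the closure of $X$ in $\cX\times_{K^\circ}\cX_n$. A component of $\cY_\kappa$ contracted to $z_n$ would dominate a component of $\cX_\kappa$ and define the same valuation, which is excluded. So $\pi\colon\cY\to\cX_n$ is finite near $z_n$, and $(R^1\pi_*\cO_\cY)_{z_n}=0$. All other closed points of $\cX_n$ are acyclic, so \eqref{eq:leray} gives
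\begin{equation}\label{eq:exhaust}
H^1(\cX,\cO)\subset H^1(\cY,\cO)=L_n .
\end{equation}
It follows that $H^1(X,\cO^+)=\bigcup_nL_n\subset H^1(X,\cO_X)$. This module is torsion free of rank $g$.

\smallskip
\emph{The $L_n$ grow.} By adjunction applied to \eqref{eq:model}, the dual lattice $L_n^\vee\subset H^0(X,\Omega^1_X)$ has basis
\[
S_n^i\,T_n^j\,\tau_n^{2-q}\,dy,\qquad i,j\geq 0,\quad i+j\le q-3 .
\]
Put $\rho_n=\tau_n/\tau_{n+1}\in\fm$. Then
\[
\rho_nS_{n+1}\in S_n+\fm,\qquad\rho_nT_{n+1}\in T_n+\fm,\qquad\tau_{n+1}^{2-q}=\rho_n^{q-2}\tau_n^{2-q}.
\]
So the basis element of $L_{n+1}^\vee$ with index $(i,j)$ lies in $\rho_n^{q-2-i-j}L_n^\vee$. Therefore
\begin{equation}\label{eq:grow}
L_{n+1}^\vee\subset\rho_nL_n^\vee,\qquad\text{that is,}\qquad L_n\subset\rho_nL_{n+1}.
\end{equation}
Hence $H^1(X,\cO^+)=\fm\cdot H^1(X,\cO^+)$. By Nakayama's lemma this nonzero module is not finitely generated. For $q=3$, pairing with $dy$ identifies it with $\bigcup_n\tau_nK^\circ=\fm$.
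\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:weight}]
Suppose that the supremum is attained at a generic point $\xi$ of $\cX_\kappa$, for some normal model $\cX$. After scaling $\omega$, we may assume that the supremum is $1$. The special fibre of $\cX_n$ is integral and $\omega$ has norm at most $1$ at its generic point, so $\omega\in L_n^\vee$ for all $n$. For large $n$, fact \eqref{it:duality}, \eqref{eq:exhaust} and \eqref{eq:grow} give
\[
\omega\in L_{n+1}^\vee\subset\rho_nL_n^\vee\subset\rho_nH^0(\cX,\omega_{\cX/K^\circ}).
\]
Thus $\|\omega\|_\xi<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By \eqref{eq:leray}, it is enough to find a normal model all of whose closed points are acyclic.

Assume first that $K$ is spherically complete, and suppose that there is no such model. By Corollary \ref{cor:acyclic}(a) and (c), the non-acyclic points of the normal models form a cofiltered system of nonempty finite sets. Choose a compatible family $(z_\cX)$ of such points. Every rational function on $X$ extends to a morphism from some model to $\P^1_{K^\circ}$. Hence $W=\bigcup_\cX\cO_{\cX,z_\cX}$ is a valuation ring of $K(X)$ dominating $K^\circ$.

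By Proposition \ref{prop:abhyankar}, the value group of $W$ is $|K^\times|$. By Corollary \ref{cor:acyclic}(b), its residue field has degree at most $b$ over $\kappa$. Since $K$ is spherically complete, every finite-dimensional normed $K$-vector space has an orthogonal basis \cite[\S2.4.4]{BGR}. So a subspace of $K(X)$ of dimension $b+1$ has an orthonormal basis for the absolute value defined by $W$. The residues of this basis are linearly independent over $\kappa$, a contradiction.

Assume now that $\kappa$ is perfect. Then every finite extension of $K$ is unramified. By semistable reduction (\cite{BL}, \cite{Temkin}), there is a finite Galois extension $L/K$ such that $X_L$ has a semistable model. The closure of $X_L$ in the product of the Galois conjugates of this model descends along the finite \'etale extension $L^\circ/K^\circ$. Let $\cX$ be the normalization of the descended model.

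Let $C$ be a completed algebraic closure of $K$. Because $\kappa$ is perfect, normal models stay normal after base change to $C^\circ$. The model $\cX_{C^\circ}$ dominates a semistable model, so all its closed points are acyclic by Corollary \ref{cor:acyclic}(a) and (c). By faithfully flat base change, the same holds for $\cX$.
\end{proof}

\begin{thebibliography}{Kuh10b}

\bibitem[AK16]{AK} S. Anscombe and F.-V. Kuhlmann, \emph{Notes on extremal and tame valued fields}, J. Symb. Log. 81 (2016).

\bibitem[BGR84]{BGR} S. Bosch, U. G\"untzer and R. Remmert, \emph{Non-Archimedean analysis}, Grundlehren Math. Wiss. 261, Springer, 1984.

\bibitem[BL85]{BL} S. Bosch and W. L\"utkebohmert, \emph{Stable reduction and uniformization of abelian varieties I}, Math. Ann. 270 (1985).

\bibitem[FK18]{FK} K. Fujiwara and F. Kato, \emph{Foundations of rigid geometry I}, European Mathematical Society, 2018.

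\bibitem[GMP89]{GMP} B. Green, M. Matignon and F. Pop, \emph{On valued function fields I}, Manuscripta Math. 65 (1989).

\bibitem[GR66]{GR} H. Grauert and R. Remmert, \emph{\"Uber die Methode der diskret bewerteten Ringe in der nicht-archimedischen Analysis}, Invent. Math. 2 (1966).

\bibitem[JS26]{JS} \emph{Report on the first Jane Street Math+AI Workshop}, arXiv:2612.50916.

\bibitem[Kuh01]{Kuh01} F.-V. Kuhlmann, \emph{Elementary properties of power series fields over finite fields}, J. Symb. Log. 66 (2001).

\bibitem[Kuh10a]{Kuh10a} F.-V. Kuhlmann, \emph{A classification of Artin--Schreier defect extensions and characterizations of defectless fields}, Illinois J. Math. 54 (2010).

\bibitem[Kuh10b]{Kuh10b} F.-V. Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[Lip78]{Lipman} J. Lipman, \emph{Desingularization of two-dimensional schemes}, Ann. of Math. 107 (1978).

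\bibitem[MN15]{MN} M. Musta\c t\u a and J. Nicaise, \emph{Weight functions on non-Archimedean analytic spaces and the Kontsevich--Soibelman skeleton}, Algebr. Geom. 2 (2015).

\bibitem[MRS26]{MRS} A. Merici, K. R\"ulling and S. Saito, \emph{A construction of tame sheaves and tame de Rham--Witt cohomology}, arXiv:2605.20858.

\bibitem[Rus70]{Russell} P. Russell, \emph{Forms of the affine line and its additive group}, Pacific J. Math. 32 (1970).

\bibitem[Tem10]{Temkin} M. Temkin, \emph{Stable modification of relative curves}, J. Algebraic Geom. 19 (2010).

\end{thebibliography}

\end{document}
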